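\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\za}{\widehat{\Z}}
\newcommand{\da}{\widehat D}
\newcommand{\xa}{\widehat X}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\cali}{\mathcal I}
\newcommand{\calt}{\mathcal T}
\newcommand{\gota}{\mathfrak a}
\newcommand{\gotb}{\mathfrak b}
\newcommand{\gotc}{\mathfrak c}
\newcommand{\gotd}{\mathfrak d}
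\newcommand{\gote}{\mathfrak e}
\newcommand{\gotg}{\mathfrak g}
\newcommand{\gotm}{\mathfrak m}
\newcommand{\gotp}{\mathfrak p}
\newcommand{\gotq}{\mathfrak q}
\newcommand{\gots}{\mathfrak s}
\newcommand{\buno}{\mathbf 1}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Densities, Haar measure and the size of the modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $D$ be the ring of $S$-integers in a global field and $X$ any subset of $D^n$. Demangos and Longhi showed that the density of $X$ equals the Haar measure of its profinite closure exactly when a certain iterated limit vanishes. Their condition involves all moduli beyond a constant. We prove that, for asymptotic densities, the small and medium moduli never contribute to it.

More precisely, we give an explicit function $\kappa$, independent of $X$, with the following property. The points $x$ which are congruent to an element of $X$ modulo every ideal $\gota$ such that $\|\gota\|^{\kappa(\gota)}$ is at most the height of $x$ always have a density, and it is the measure of the closure of $X$. The function $\kappa$ can be chosen with mean value at most $1+\eps$, which is optimal, and it is $O((\log\log\|\gota\|)^2)$ for all large $\gota$.

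For sieves of finite dimension one can take $\kappa=1+\eps$ for every ideal. This gives a Davenport-Erd\H os theorem for the asymptotic density of polynomial values. \end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation} Let $D$ be a global Dedekind domain, that is, the ring of $S$-integers of a global field. Write $\da$ for its profinite completion and $\mu$ for the Haar probability measure on $\da^n$. Many counting problems amount to proving
\begin{equation} \label{e:dm} d(X)=\mu(\xa) \end{equation}
for some $X\subseteq D^n$, where $d$ is a density and $\xa$ is the closure of $X$. The right-hand side records the congruence conditions satisfied by $X$. Indeed, if $X_\gota:=X+\gota\da^n$, then $\mu(\xa)$ is the limit of $\mu(X_\gota)=d(X_\gota)$ as $\gota\to0$, that is, along the ideals ordered by divisibility.

Ekedahl \cite{ekd} and Poonen and Stoll \cite{ps} studied sets defined by one condition at each prime. For an arbitrary $X$, Demangos and Longhi \cite[Theorem 4.19]{dl} proved that \eqref{e:dm} holds if and only if
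\begin{equation} \label{e:dl} \lim_{\gota\to0}d^+(X_\gota-X)=0\,, \end{equation}
where $d^+$ is the upper density. Ara\'ujo's criterion of ``weak light tails'' \cite[Theorem 1.1]{ar}, for sieves with pairwise coprime moduli, has the same shape.

In \eqref{e:dl} the modulus stays fixed while the points go to infinity. To check the condition one must therefore bound the effect of all moduli beyond a constant, including those much smaller than the points being counted. For conditions at single primes, these moduli are usually handled by adding up the measures of the forbidden classes. This fails for a general set: the forbidden classes overlap, and the sum of their measures can diverge however small their union is.

For sets of multiples in $\N$, Erd\H os \cite{e48} nevertheless gave a criterion for the existence of the density which only involves the divisors between $x^{1-\eps}$ and $x$. In that case every forbidden class is the class of $0$. Our aim is a localization of this kind for arbitrary sets.

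\subsection{Our results} From now on $d$ is an asymptotic density and $H(x)$ is the height of $x\in D^n$; both are recalled in \S\ref{ss:dns}. For $D=\Z$ and $n=1$, they are the natural density and $|x|$.

\subsubsection{A criterion with an explicit range of moduli} For a function $\kappa\ge1$ on the non-zero ideals, put
\begin{equation} \label{e:Xk} X^\kappa:=\big\{x\in D^n\mid x\in X_\gota\text{ for every }\gota\text{ with }\|\gota\|^{\kappa(\gota)}\le H(x)\big\}\,. \end{equation}
In \eqref{e:kappa} we define explicit functions $\kappa_\eps$, for $\eps>0$, which satisfy
\begin{equation} \label{e:size} \frac{\sum_{\|\gota\|\le y}\kappa_\eps(\gota)}{\sum_{\|\gota\|\le y}1}\le1+O(\eps)\qquad\text{and}\qquad\kappa_\eps(\gota)\ll\big(\log\log(16\|\gota\|)\big)^2. \end{equation}
Our main result (Theorem \ref{t:mt}) is that
$$d(X^{\kappa_\eps})=\mu(\xa)\qquad\text{for every }X\subseteq D^n.$$
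It follows that the limit in \eqref{e:dl} is always equal to $d^+(X^{\kappa_\eps}-X)$. So \eqref{e:dm} holds if and only if the single set $X^{\kappa_\eps}-X$ has density $0$. The points of this set are separated from $X$ only by moduli which are large compared with their height, or by no modulus at all.

Over $\Z$ the statement can be put as follows. Choose an arbitrary set $R_a$ of residue classes modulo $a$, for every $a\ge1$. Then the integers $x$ which avoid $R_a$ whenever $a^{\kappa_\eps(a)}\le|x|$ have a natural density, and it is the limit of the densities given by finitely many moduli. No coprimality, no convergence and no bound on $|R_a|$ is required.

The first estimate in \eqref{e:size} is optimal: over $\Z$, the theorem fails for every $\kappa$ of mean value $1$ (Proposition \ref{p:opt}). We do not know if the second one is. In particular, we have not been able to decide whether a constant $\kappa$ works for all $X$; see \S\ref{ss:q}.

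\subsubsection{Sieves of finite dimension and the Davenport-Erd\H os theorem} When the forbidden classes come from a sieve of finite dimension, we obtain the optimal range for all moduli: any constant $\kappa>1$ works (Theorem \ref{t:fd}). For example, let $f$ be a non-zero polynomial in $n$ variables, $\calb$ any set of ideals and $0<\vartheta<1$. Then the set
$$\big\{x\in D^n\mid f(x)\notin\gotb\text{ for every }\gotb\in\calb\text{ with }\|\gotb\|\le H(x)^\vartheta\big\}$$
has the asymptotic density predicted by the Haar measure (Corollary \ref{c:pol}). For $D=\Z$ and $f(x)=x$ this is essentially contained in \cite{e48}, and Besicovitch's example \cite{bsc} shows that $\vartheta=1$ is not allowed.

In \cite[Theorem 5.17]{dl}, the Davenport-Erd\H os theorem \cite{de} is extended to the analytic density of ideals of $D$. The remarks following it ask whether the complement of a union of ideals in $D$ can have a closure of smaller measure than the corresponding complement in $\da$. We show that it cannot (Proposition \ref{p:de}).

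\subsubsection{The method} The main theorem rests on an upper bound sieve for arbitrary unions of cosets (Theorem \ref{t:ub}). It shows that the proportion of a box covered by such a union $U$ is $O(\mu(U))$, whatever the number of cosets. As in Selberg's sieve, we majorize $\buno_U$ by a sum of squares. The functions being squared are built from the Fourier expansion of $\buno_U$ itself, using the classical cut-offs of \cite[Theorem 1.3.5]{hor}.

The closest results we know of belong to complexity theory, where unions of cosets correspond to DNF formulas. Bazzi \cite{baz} (see also \cite{raz}) bounded these above and below by polynomials of low degree. For terms of width $w$ the degree is $O(w^2)$ by \cite{gmr}; in our setting this would correspond to an exponent $\kappa(\gota)$ of the order of the number of primes dividing $\gota$. Two of our ingredients have relatives in that literature. Sheshadri \cite{sh} expands the identity expressing that a function is constant on a subcube, and Diakonikolas and Kane \cite{dk} obtain polynomials from compactly supported spectral multipliers. None of these results is used in our proofs.

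\subsection{Structure of this paper} Section \ref{s:pre} fixes the notation and collects elementary estimates. Section \ref{s:ub} contains the upper bound sieve and Section \ref{s:md} the main theorem. Section \ref{s:fd} deals with sieves of finite dimension and with optimality, and ends with the questions left open.

\section{Notations and some prerequisites} \label{s:pre}

\subsection{Basic notations and conventions} Let $F$ be the fraction field of $D$ and $\cali(D)$ the set of non-zero ideals of $D$. German letters denote elements of $\cali(D)$, unless stated otherwise, and $\gotp$ is always prime. We put $\|\gota\|:=|D/\gota|$ and $\ell(\gota):=\log\|\gota\|$. We write $\omega(\gota)$ for the number of distinct primes dividing $\gota$ and $\mob$ for the M\"obius function on $\cali(D)$.

A {\em coset of modulus $\gota$} is a set $a+\gota\da^n$. A function or a set is {\em $\gota$-periodic} if it is invariant under translation by $\gota\da^n$. Implied constants may depend on $D$, $n$ and the chosen density; any other dependence is indicated.

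We use the standard estimates
\begin{equation} \label{e:std} \sum_{\|\gota\|\le y}1\asymp y\,,\qquad\sum_{\|\gotp\|\le y}\frac{\ell(\gotp)}{\|\gotp\|}\ll\log y\,,\qquad\sum_\gotp\frac1{\|\gotp\|}=\infty \end{equation}
for $y\ge1$. Splitting into the ranges $2^{-k-1}M<\ell(\gotp)\le2^{-k}M$, one sees that for any non-negative numbers $u(\gotp)$
\begin{equation} \label{e:sqrt} \sum_{\|\gotp\|\le y}u(\gotp)\ell(\gotp)\ll\log y\;\text{ for all }y\ge1\quad\Longrightarrow\quad\sum_{\ell(\gotp)\le M}u(\gotp)\sqrt{\ell(\gotp)}\ll\sqrt M\,. \end{equation}

\subsection{Asymptotic densities and heights} \label{ss:dns} Put $F_S:=\prod_{v\in S}F_v$ and let $|\cdot|_v$ be the normalized absolute value of $F_v$. For $r\in F^*$ let $\|r\|:=\prod_{v\in S}|r|_v$, which is the norm of the fractional ideal $rD$. We write $r\to\infty$ for $\min_{v\in S}|r|_v\to\infty$. The {\em height} of $x\in D^n$ is
$$H(x):=\prod_{v\in S}\max_i|x_i|_v\,.$$

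By an {\em asymptotic density} we mean a pair
$$d^+(Z):=\limsup_{r\to\infty}\frac{|Z\cap rB|}{|D^n\cap rB|}\,,\qquad d^-(Z):=\liminf_{r\to\infty}\frac{|Z\cap rB|}{|D^n\cap rB|}\,,$$
where $B\subset F_S^n$ is a bounded set satisfying the conditions of \cite[\S4.3.2]{dl}. We only need two facts about it. First, $|D^n\cap rB|$ is asymptotic to a positive multiple of $\|r\|^n$. Second, $d(V)=\mu(V)$ for every compact open $V\subseteq\da^n$ (\cite[Lemma 4.6]{dl}). Here and below, the density of a subset of $\da^n$ is that of its intersection with $D^n$. It is clear from the definition that
\begin{equation} \label{e:diff} d^\mp(Z)=d(Z')-d^\pm(Z'-Z)\qquad\text{if }Z\subseteq Z'\text{ and }d(Z')\text{ exists.} \end{equation}

\begin{lem} \label{l:ht} For every $y$, the set $\{x\in D^n\mid H(x)\le y\}$ has density $0$. \end{lem}

\begin{proof} If $H(x)\le y$, then either $x_1=0$ or $x_1$ is not divisible by any prime of norm greater than $y$. The first condition defines a set of upper density at most $1/\|\gotp\|$ for every $\gotp$. The second defines a set of upper density at most $\prod(1-1/\|\gotp\|)$, for any finite set of such primes. Both bounds can be made arbitrarily small, by \eqref{e:std}. \end{proof}

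\subsection{Counting in boxes} Let $B_0$ be the set of $z\in F_S^n$ with $|z_i|_v\le1$ for all $i$ and $v$. Normalize the Haar measure $\vol$ on $F_S^n$ so that the lattice $D^n$ has covolume $1$, and put
$$\Av_r(g):=\frac{1}{\|r\|^n\vol(B_0)}\sum_{x\in D^n\cap rB_0}g(x)\,.$$
For a set $Z$ we write $\Av_r(Z)$ instead of $\Av_r(\buno_Z)$. Note that $H(x)\le\|r\|$ on $rB_0$. Since $B\subseteq cB_0$ for some $c\in F^*$, we have
\begin{equation} \label{e:box} d^+(Z)\ll\limsup_{r\to\infty}\Av_r(Z)\,,\qquad d^-(Z)\ll\liminf_{r\to\infty}\Av_r(Z)\,. \end{equation}

\begin{lem} \label{l:eq} Put $\delta:=1/(2|S|)$. If $g$ is $\gotq$-periodic and $\|\gotq\|\le\|r\|$, then
$$\Big|\Av_r(g)-\int g\,d\mu\Big|\ll\left(\frac{\|\gotq\|}{\|r\|}\right)^\delta\int|g|\,d\mu\,.$$ \end{lem}

\begin{proof} It is enough to treat the characteristic function of a coset of modulus $\gotq$. The fractional ideal $\gotb:=r^{-1}\gotq$ has norm $t:=\|\gotq\|/\|r\|\le1$. We must show that any translate $\Lambda$ of the lattice $\gotb D^n$ satisfies
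\begin{equation} \label{e:lat} t^n\,|\Lambda\cap B_0|=\vol(B_0)+O(t^\delta)\,. \end{equation}

Fix representatives $\gotb_i$ of the finitely many ideal classes, and a bounded fundamental domain for each lattice $\gotb_iD^n$. Write $\gotb=\beta\gotb_i$, so that $\|\beta\|\asymp t$. By the $S$-unit theorem, we can multiply $\beta$ by a unit to get $|\beta|_v\asymp t^{1/|S|}$ for every $v\in S$. Hence $\gotb D^n$ has a fundamental domain $\Phi$, of volume $t^n$, on which $|z_i|_v\ll t^{1/|S|}$ for all $i$ and $v$.

The left-hand side of \eqref{e:lat} is the volume of $(\Lambda\cap B_0)+\Phi$, so it is bounded. Thus we may assume that $t$ is small. Then the non-archimedean coordinates of points of $\Phi$ are integral, and the archimedean ones have usual absolute value at most some $\tau\ll t^\delta$, with $\tau<1$. Let $B^\pm$ be obtained from $B_0$ by dilating its archimedean factors by $1\pm\tau$. We have $B^-\subseteq(\Lambda\cap B_0)+\Phi\subseteq B^+$, and \eqref{e:lat} follows by taking volumes. \end{proof}

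\subsection{How smooth is an ideal} Write $\gota=\gotp_1^{\nu_1}\cdots\gotp_k^{\nu_k}$, with distinct primes numbered so that the numbers $\ell_i:=\nu_i\ell(\gotp_i)$ are non-increasing. With $h_i:=1+\log i$, define
$$\ell^*(\gota):=\sum_{i=1}^kh_i^3\,\ell_i\qquad\text{and}\qquad\gamma(\gota):=\frac{\ell^*(\gota)}{\ell(\gota)}\,,$$
and put $\gamma(D):=1$. Thus $1\le\gamma(\gota)\le(1+\log\omega(\gota))^3$ for $\gota\neq D$. The ratio $\gamma(\gota)$ is large only if the norm of $\gota$ is spread over many primes.

\begin{lem} \label{l:sm} There is an absolute constant $c_0\ge1$ such that the following hold. \begin{itemize}
\item[{\bf (a)}] $\ell^*(\gota\gotq)\le\ell^*(\gota)+(1+\log\omega(\gota\gotq))^3\,\ell(\gotq)$, if $\gota\gotq\neq D$.
\item[{\bf (b)}] $\ell^*(\gota)\le c_0\sqrt{\ell(\gota)}\,\sum_\gotp v_\gotp(\gota)\sqrt{\ell(\gotp)}$.
\item[{\bf (c)}] $\sum_{\|\gota\|\le y}\gamma(\gota)\ll y$. \end{itemize} \end{lem}

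\begin{proof} {\bf (a)} Since $h_i$ increases, the numbering chosen above makes $\sum h_i^3\ell_i$ as small as possible. Compare it, for $\gota\gotq$, with a numbering which starts with the primes of $\gota$ in their own order.

{\bf (b)} We have $h_i^3\le c_0\sqrt i$ and $i\ell_i\le\ell(\gota)$. Hence $h_i^3\ell_i\le c_0\sqrt{\ell(\gota)}\sqrt{\ell_i}$, and $\sqrt{\ell_i}\le\nu_i\sqrt{\ell(\gotp_i)}$.

{\bf (c)} By \eqref{e:std}, $\sum_{\|\gota\|\le y}v_\gotp(\gota)\ll y/\|\gotp\|$. So, for $y\ge4$, part (b) and \eqref{e:sqrt} give
$$\sum_{y/2<\|\gota\|\le y}\gamma(\gota)\ll\frac{y}{\sqrt{\log y}}\sum_{\|\gotp\|\le y}\frac{\sqrt{\ell(\gotp)}}{\|\gotp\|}\ll y\,.$$
Now sum over dyadic ranges. \end{proof}

Finally, put
$$\lambda(\gots):=\prod_{\gotp|\gots}\ell(\gotp)\qquad\text{and}\qquad e_j(\gota):=\sum_{\gots|\gota,\ \omega(\gots)=j}\lambda(\gots)=\sum_{i_1<\dots<i_j}\ell_{i_1}\cdots\ell_{i_j}\,.$$
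In the last sum $i_m\ge m$, so $h_{i_m}\ge h_m$. Therefore
\begin{equation} \label{e:ej} e_j(\gota)\le\frac{\ell(\gota)^j}{j!}\qquad\text{and}\qquad e_j(\gota)\le\frac{\ell^*(\gota)^j}{j!\,(h_1\cdots h_j)^3}\,. \end{equation}

\section{An upper bound sieve for unions of cosets} \label{s:ub}

\subsection{Conductors} If a character of $\da^n$ is trivial on $\gota\da^n$ and on $\gotb\da^n$, then it is trivial on $(\gota+\gotb)\da^n$. So there is a largest ideal with this property, the {\em conductor} of the character. Let $f\colon\da^n\to\R$ be locally constant, and let $f_\gotc$ be the part of its finite Fourier expansion made of the characters of conductor $\gotc$. The functions $f_\gotc$ are real, $\gotc$-periodic and pairwise orthogonal in $L^2(\mu)$. Moreover,
\begin{equation} \label{e:ce} \sum_{\gotc|\gotq}f_\gotc(x)\text{ is the mean of }f\text{ on }x+\gotq\da^n. \end{equation}

Given $\phi\colon\R\to\R$, define
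\begin{equation} \label{e:G} \phi_\gots(t):=\sum_{\gote|\gots}\mob(\gote)\,\phi\big(t+\ell(\gote)\big)\qquad\text{and}\qquad G_\gots:=\sum_\gotm\phi_\gots\big(\ell(\gotm)\big)f_{\gots\gotm}\,. \end{equation}
The point of the next identity is that the functions $G_\gots$ do not depend on the coset under consideration.

\begin{lem} \label{l:id} Assume $\phi(0)=1$. If $f=1$ on a coset $C$ of modulus $\gota$, then $\sum_{\gots|\gota}G_\gots=1$ on $C$. \end{lem}

\begin{proof} Fix $\gotc$ and put $\gotg:=\gota+\gotc$. The coefficient of $f_\gotc$ in $\sum_{\gots|\gota}G_\gots$ is
$$\sum_{\gots|\gotg}\sum_{\gote|\gots}\mob(\gote)\,\phi\big(\ell(\gotc\gote/\gots)\big)=\sum_{\gotd|\gotg}\phi\big(\ell(\gotc/\gotd)\big)\sum_{\gote|\gotg/\gotd}\mob(\gote)=\phi\big(\ell(\gotc/\gotg)\big)\,.$$
For $x\in C$, let $g(\gotm)$ be the sum of $f_\gotc(x)$ over those $\gotc$ for which $\gotc/(\gota+\gotc)=\gotm$. We have just shown
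$$\sum_{\gots|\gota}G_\gots(x)=\sum_\gotm\phi\big(\ell(\gotm)\big)\,g(\gotm)\,.$$
Now $\gotc/(\gota+\gotc)$ divides $\gotm$ if and only if $\gotc$ divides $\gota\gotm$. By \eqref{e:ce}, $\sum_{\gotd|\gotm}g(\gotd)$ is thus the mean of $f$ on $x+\gota\gotm\da^n\subseteq C$, which is $1$ for every $\gotm$. M\"obius inversion gives $g(D)=1$ and $g(\gotm)=0$ for $\gotm\neq D$. \end{proof}

\subsection{The majorant} We shall take $\phi$ to vanish on a half-line, so that $G_\gots$ only involves conductors slightly larger than $\gots$.

\begin{lem} \label{l:cut} Let $b_1,\dots,b_w$ be positive numbers with sum at most $L$. There is $\phi\colon\R\to[0,1]$ such that $\phi(0)=1$, $\phi(t)=0$ for $t\ge L$, and
$$\sup_t|\phi_\gots(t)|\le\frac{2^j}{b_1\cdots b_j}\,\lambda(\gots)\qquad\text{whenever }j=\omega(\gots)\le w\,.$$ \end{lem}

\begin{proof} Put $k_i:=b_i^{-1}\buno_{[0,b_i]}$ and $\phi:=\buno_{(-\infty,0)}*k_1*\cdots*k_w$. The first two properties are clear. Let $\nabla_sg(t):=g(t)-g(t+s)$. Then $\phi_\gots$ is obtained by applying to $\phi$ the $j$ operators $\nabla_{\ell(\gotp)}$ with $\gotp|\gots$. Let the $i$-th of them act on the factor $k_i$ and use $\|\nabla_sk_i\|_1\le2s/b_i$. \end{proof}

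From now on, put $K:=2+1/\delta=2+2|S|$.

\begin{prop} \label{p:maj} Let $W,L>0$, and let $b_1,\dots,b_w$ and $E_1,\dots,E_w$ be positive numbers with $\sum b_i\le L$. Let $U$ be a union of cosets whose moduli $\gota$ all satisfy
$$\ell(\gota)\le W\,,\qquad\omega(\gota)\le w\,,\qquad e_j(\gota)\le E_j\quad(1\le j\le w)\,.$$
Put $E_0:=1$ and
$$\eta_j:=\frac{2^j}{b_1\cdots b_j}\left(\frac{E_j\,(W+L)^j}{j!}\right)^{1/2},\qquad\eta:=\sum_{j=0}^w\eta_j\,.$$
If $\log\|r\|\ge W+KL$, then $\Av_r(U)\ll\eta^2\mu(U)$. \end{prop}

\begin{proof} Only finitely many cosets have modulus of norm at most $e^W$, so $f:=\buno_U$ is locally constant. Define $G_\gots$ by \eqref{e:G}, with $\phi$ as in Lemma \ref{l:cut}. In this proof $\gots$ ranges over the ideals with $\ell(\gots)\le W$ and $\omega(\gots)\le w$. Put
$$\alpha(\gots):=\frac{\eta_j\,\lambda(\gots)}{E_j}\quad\text{for }j=\omega(\gots)\,,\qquad\text{and}\qquad P:=\eta\sum_\gots\frac{G_\gots^2}{\alpha(\gots)}\,.$$
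If $x$ lies in one of our cosets, of modulus $\gota$, then $\sum_{\gots|\gota}\alpha(\gots)\le\eta$. Lemma \ref{l:id} and the Cauchy-Schwarz inequality give $P(x)\ge1$. Hence $\buno_U\le P$ everywhere.

Next we integrate $P$. By orthogonality,
$$\int P\,d\mu=\eta\sum_\gotc\|f_\gotc\|_2^2\sum_{\gots|\gotc}\frac{\phi_\gots(\ell(\gotc/\gots))^2}{\alpha(\gots)}\,.$$
Since $\phi_\gots$ vanishes on $[L,\infty)$, only the $\gotc$ with $\ell(\gotc)\le W+L$ contribute. For these, Lemma \ref{l:cut} and the first bound in \eqref{e:ej} show that the inner sum is at most
$$\sum_{j=0}^w\frac{E_j}{\eta_j}\left(\frac{2^j}{b_1\cdots b_j}\right)^2e_j(\gotc)\le\sum_{j=0}^w\eta_j=\eta\,.$$
Therefore $\int P\,d\mu\le\eta^2\|f\|_2^2=\eta^2\mu(U)$.

It remains to prove $\Av_r(G_\gots^2)\ll\|G_\gots\|_2^2$ for each $\gots$. Write $G_\gots=\sum g_\gotm$ with $g_\gotm:=\phi_\gots(\ell(\gotm))f_{\gots\gotm}$, the sum being over $\ell(\gotm)\le L$. By \eqref{e:std} there are $O(e^L)$ terms, and they are pairwise orthogonal. The product $g_\gotm g_{\gotm'}$ is $\gots\gotm\gotm'$-periodic, and
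$$\ell(\gots\gotm\gotm')\le W+2L\le\log\|r\|-L/\delta\,.$$
(It matters here that $\gots$ occurs only once in the period.) Applying Lemma \ref{l:eq} to each product, we get
$$\big|\Av_r(G_\gots^2)-\|G_\gots\|_2^2\big|\ll e^{-L}\Big(\sum_\gotm\|g_\gotm\|_2\Big)^2\ll\sum_\gotm\|g_\gotm\|_2^2=\|G_\gots\|_2^2\,.\qedhere$$ \end{proof}

\subsection{Choice of the parameters} Put $c_1:=256K$.

\begin{thm} \label{t:ub} Let $0<\theta<1$ and assume $M:=\log\|r\|\ge3$. Let $U\subseteq\da^n$ be a union of cosets such that each modulus $\gota$ satisfies at least one of the conditions \begin{itemize}
\item[(M1)] $\ell(\gota)\le(1-\theta)M$ and $\ell^*(\gota)\le M/\theta$;
\item[(M2)] $\ell(\gota)\le M/(c_1\log^2M)$. \end{itemize}
Then $\Av_r(U)\ll_\theta\mu(U)$. \end{thm}

\begin{proof} We may treat the two kinds of cosets separately. In both cases we apply Proposition \ref{p:maj}, and we only need to bound $\eta$. Note that $\omega(\gota)\le\ell(\gota)/\log2$.

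For (M1), take $W:=(1-\theta)M$, $L:=\theta M/K$ and $w:=\lfloor2M\rfloor$, so that $W+KL=M$. The series $Z:=\sum_{i\ge1}i^{-1}h_i^{-5/4}$ converges. Put
$$b_i:=\frac{L}{Z\,i\,h_i^{5/4}}\qquad\text{and}\qquad E_j:=\frac{(M/\theta)^j}{j!\,(h_1\cdots h_j)^3}\,.$$
These choices are allowed by \eqref{e:ej}. As $W+L\le M$, we find
$$\eta_j\le\prod_{i=1}^j\frac{2ZK\theta^{-3/2}}{h_i^{1/4}}\,.$$
The right-hand side does not depend on $M$, and it is summable over $j$ because $h_i\to\infty$. So $\eta\ll_\theta1$.

For (M2), take $W:=M/(c_1\log^2M)$, $L:=M/(2K)$ and $w:=\lfloor M\rfloor$. Then $W\le L$ and $W+KL\le M$. Let $Z:=\sum_{i\le w}1/i\le2\log M$, and put $b_i:=L/(Zi)$ and $E_j:=W^j/j!$. Now
$$\eta_j\le\big(2Z\sqrt{2W/L}\,\big)^j\le\big(8\sqrt{K/c_1}\,\big)^j=2^{-j},$$
so $\eta\le2$. \end{proof}

\section{Measure and density} \label{s:md}

\subsection{Open sets} By a {\em sieve} we mean any set $\calc$ of cosets in $\da^n$. Let $U$ be their union; every open subset of $\da^n$ arises in this way. For $\kappa\colon\cali(D)\to[1,\infty)$, put
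$$U_\kappa:=\big\{x\in D^n\mid x\text{ lies in some }C\in\calc\text{ whose modulus }\gota\text{ satisfies }\|\gota\|^{\kappa(\gota)}\le H(x)\big\}\,.$$
This set depends on $\calc$, not just on $U$. For $\eps>0$ we define
\begin{equation} \label{e:kappa} \kappa_\eps(\gota):=\min\Big\{1+\eps\,\gamma(\gota)\,,\ 2c_1\big(\log\log(16\|\gota\|)\big)^2\Big\}\,. \end{equation}
The estimates \eqref{e:size} follow from Lemma \ref{l:sm}(c) and \eqref{e:std}.

In the rest of the paper $U_0$ denotes a union of finitely many cosets of $\calc$. It is compact open, and $\mu(U-U_0)$ can be made arbitrarily small because $\calc$ is countable.

\begin{lem} \label{l:easy} For any $\kappa$ and $U_0$ one has
$$\mu(U)\le d^-(U_\kappa)\le d^+(U_\kappa)\le\mu(U)+d^+(U_\kappa-U_0)\,.$$ \end{lem}

\begin{proof} The points of $D^n\cap U_0$ outside $U_\kappa$ have bounded height. By Lemma \ref{l:ht}, $d^-(U_\kappa)\ge\mu(U_0)$. This holds for every $U_0$ and gives the first inequality. The last one follows from $d(U_0)=\mu(U_0)\le\mu(U)$. \end{proof}

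\begin{lem} \label{l:rel} Fix $0<\theta<1$ and $U_0$. With $M:=\log\|r\|$, let $V_r$ be the union of the cosets of $\calc$ whose modulus satisfies either {\rm (M1)} or $\ell(\gota)\le2M/(3c_1\log^2M)$. Then
$$\limsup_{r\to\infty}\Av_r(V_r-U_0)\ll_\theta\mu(U-U_0)\,,$$
where the implied constant depends neither on $\calc$ nor on $U_0$. \end{lem}

\begin{proof} Choose $\gotq$ such that $U_0$ is $\gotq$-periodic. If $C$ has modulus $\gota$, then $C-U_0$ is a union of cosets of modulus $\gota\gotq$. Let $M$ be large in terms of $\gotq$ and $\theta$. If $\gota$ satisfies (M1), then Lemma \ref{l:sm}(a) gives $\ell^*(\gota\gotq)\le M/\theta+O_\gotq(\log^3M)$, so $\gota\gotq$ satisfies (M1) with $\theta/2$ in place of $\theta$. In the other case $\gota\gotq$ satisfies (M2). Thus Theorem \ref{t:ub} applies to $V_r-U_0$, which is contained in $U-U_0$. \end{proof}

\begin{thm} \label{t:open} Let $\calc$ be any sieve and $\eps>0$. For every asymptotic density, $d(U_{\kappa_\eps})$ exists and equals $\mu(U)$. \end{thm}

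\begin{proof} Let $x\in U_{\kappa_\eps}\cap rB_0$. Since $H(x)\le\|r\|=e^M$, the point $x$ lies in a coset of $\calc$ whose modulus satisfies $\kappa_\eps(\gota)\ell(\gota)\le M$. That is, either
$$\ell(\gota)+\eps\,\ell^*(\gota)\le M\qquad\text{or}\qquad2c_1\,\ell(\gota)\log^2\big(\ell(\gota)+\log16\big)\le M\,.$$
As $\ell^*\ge\ell$, the first inequality implies (M1) with $\theta:=\eps/(1+\eps)$. For large $M$, the second implies $\ell(\gota)\le2M/(3c_1\log^2M)$, since otherwise its left-hand side would be at least $(4/3-o(1))M$. Hence $U_{\kappa_\eps}\cap rB_0\subseteq V_r$ for large $r$. By \eqref{e:box} and Lemma \ref{l:rel},
$$d^+(U_{\kappa_\eps}-U_0)\ll_\eps\mu(U-U_0)\,.$$
The right-hand side can be made arbitrarily small, and Lemma \ref{l:easy} concludes the proof. \end{proof}

\subsection{The criterion} Recall the set $X^\kappa$ of \eqref{e:Xk}. It contains $X$.

\begin{thm} \label{t:mt} Let $X$ be any subset of $D^n$, $d$ an asymptotic density and $\kappa=\kappa_\eps$ for some $\eps>0$. Then $X^\kappa$ has density $\mu(\xa)$, and
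\begin{equation} \label{e:mt} \lim_{\gota\to0}d^+(X_\gota-X)=\mu(\xa)-d^-(X)=d^+(X^\kappa-X)\,. \end{equation}
In particular, $X$ has density $\mu(\xa)$ if and only if $X^\kappa-X$ has density $0$. \end{thm}

\begin{proof} Let $\calc$ consist of all the cosets disjoint from $X$, so that $U=\da^n-\xa$. A point $x$ is outside $X_\gota$ exactly when $x+\gota\da^n$ belongs to $\calc$. Hence $X^\kappa=D^n-U_\kappa$, and Theorem \ref{t:open} gives $d(X^\kappa)=\mu(\xa)$.

The two equalities in \eqref{e:mt} follow from \eqref{e:diff}, applied to $X\subseteq X_\gota$ and to $X\subseteq X^\kappa$. The last statement follows because $d^+(X)\le d(X^\kappa)=\mu(\xa)$. \end{proof}

\begin{rmks} \begin{itemize} \item[]
\item[{\bf 1.}] According to \cite[Proposition 2.2]{ekd}, every open subset of $\za^n$ has density equal to its measure. This was disproved in \cite[\S4.4.3]{dl}. Theorem \ref{t:open} shows that the claim becomes true once each coset is deprived of its points of small height.
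\item[{\bf 2.}] The criterion \eqref{e:dl} is valid for all the densities axiomatized in \cite{dl}, but Theorem \ref{t:mt} cannot be. If $X\subset\Z$ is the set of square-free integers, then $X^\kappa$ contains no full residue class. So its lower Buck density is $0$, while $\mu(\xa)=6/\pi^2$.
\item[{\bf 3.}] If all the moduli of a sieve have at most $k$ prime factors, then $\gamma$ is bounded on them. In this case Theorem \ref{t:open} holds with any constant exponent $\kappa>1$, however many cosets there are. \end{itemize} \end{rmks}

\section{Sieves of finite dimension and the Davenport-Erd\H os theorem} \label{s:fd}

\subsection{The optimal exponent for all moduli}

\begin{dfn} A sieve $\calc$ has {\em finite dimension} if there are $\gotp^\nu$-periodic sets $\Omega_{\gotp^\nu}\subseteq\da^n$, for all $\gotp$ and all $\nu\ge1$, such that: \begin{enumerate}
\item every $C\in\calc$ whose modulus is divisible by $\gotp^\nu$ is contained in $\Omega_{\gotp^\nu}$;
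\item $\sum_{\|\gotp\|\le y}\ell(\gotp)\sum_{\nu\ge1}\mu(\Omega_{\gotp^\nu})\ll_\calc\log y$ for $y\ge1$. \end{enumerate} \end{dfn}

No condition is imposed on the set of moduli which actually occur in $\calc$.

\begin{thm} \label{t:fd} If $\calc$ has finite dimension, then $d(U_\kappa)=\mu(U)$ for every constant $\kappa>1$ and every asymptotic density. \end{thm}

\begin{proof} With $M=\log\|r\|$, put
$$\Sigma_r:=\sum_{\ell(\gotp^\nu)\le M}\sqrt{\ell(\gotp)}\;\buno_{\Omega_{\gotp^\nu}}\,.$$
Lemma \ref{l:eq} gives $\Av_r(\Omega_{\gotp^\nu})\ll\mu(\Omega_{\gotp^\nu})$ for each term, so $\Av_r(\Sigma_r)\ll_\calc\sqrt M$ by \eqref{e:sqrt}. Fix $A>1$. The set where $\Sigma_r>A\sqrt M$ then has average $O_\calc(1/A)$.

Let $x\in U_\kappa\cap rB_0$ be outside this set. It lies in a coset of $\calc$ whose modulus satisfies $\ell(\gota)\le M/\kappa$, and $x\in\Omega_{\gotp^\nu}$ for all $\gotp^\nu|\gota$. By Lemma \ref{l:sm}(b),
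$$\ell^*(\gota)\le c_0\sqrt M\,\Sigma_r(x)\le c_0AM\,.$$
So $\gota$ satisfies (M1) with $\theta:=\min\{1-1/\kappa,\,1/(c_0A)\}$. Now \eqref{e:box} and Lemma \ref{l:rel} yield
$$d^+(U_\kappa-U_0)\le O_\calc(1/A)+O_{\kappa,A}\big(\mu(U-U_0)\big)\,.$$
Choosing first $A$ and then $U_0$, we can make this arbitrarily small. Lemma \ref{l:easy} concludes the proof. \end{proof}

\subsection{Polynomial values and sets of multiples}

\begin{cor} \label{c:pol} Let $f\in D[x_1,\dots,x_n]$ be non-zero, $\calb$ any subset of $\cali(D)$ and $0<\vartheta<1$. Put
$$Y:=\{y\in\da^n\mid f(y)\notin\gotb\da\text{ for every }\gotb\in\calb\}\,.$$
Then the set
$$Y^\vartheta:=\{x\in D^n\mid f(x)\notin\gotb\text{ for every }\gotb\in\calb\text{ with }\|\gotb\|\le H(x)^\vartheta\}$$
has asymptotic density $\mu(Y)$. In particular, $Y\cap D^n$ has density $\mu(Y)$ if and only if $Y^\vartheta-Y$ has density $0$. \end{cor}

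\begin{proof} Let $\calc$ consist of the cosets $a+\gotb\da^n$ with $\gotb\in\calb$ and $f(a)\in\gotb\da$, and take $\kappa=1/\vartheta$. Then $Y=\da^n-U$ and $Y^\vartheta=D^n-U_\kappa$. By Theorem \ref{t:fd} and \eqref{e:diff}, it is enough to check that $\calc$ has finite dimension. We take $\Omega_{\gotp^\nu}:=\{y\mid v_\gotp(f(y))\ge\nu\}$, so that $\sum_\nu\mu(\Omega_{\gotp^\nu})=\int v_\gotp(f)\,d\mu$.

Let $\alpha$ be algebraic over the completion $F_\gotp$ and let $t\ge0$. The $x\in\da_\gotp$ with $v_\gotp(x-\alpha)>t$ lie in a single class modulo $\gotp^{\lfloor t\rfloor+1}$. Hence the mean of $v_\gotp(x-\alpha)$ on $\da_\gotp$ is at most $1/(\|\gotp\|-1)$. Factoring $f$ and integrating with respect to one variable at a time, we obtain
$$\int v_\gotp(f)\,d\mu\le v_\gotp(c)+\frac{\deg f}{\|\gotp\|-1}\,,$$
where $c$ is the leading coefficient of $f$ in the lexicographic order. The required bound now follows from \eqref{e:std}. \end{proof}

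Take $n=1$ and $f(x)=x$. Then $X:=Y\cap D$ is the complement of a set of multiples, and the inclusion $\xa\subseteq Y$ can be strict (\cite[Remark 5.14]{dl}). The next result shows that the two sets have the same measure, so that Corollary \ref{c:pol} is a criterion for \eqref{e:dm} in this case. We use \cite[Theorem 5.17]{dl}, which states that, for any set of ideals $\calb$ and with $\zeta_D(s)=\sum_\gota\|\gota\|^{-s}$,
\begin{equation} \label{e:an} \lim_{s\to1^+}\frac{1}{\zeta_D(s)}\sum_{\gotb\nmid\gota\ \forall\,\gotb\in\calb}\frac{1}{\|\gota\|^s}=\mu\Big(\da-\bigcup_{\gotb\in\calb}\gotb\da\Big)\,. \end{equation}

\begin{prop} \label{p:de} Let $\calb\subseteq\cali(D)$, $Y:=\da-\bigcup_{\gotb\in\calb}\gotb\da$ and $X:=Y\cap D$. Then $d^+(X)=\mu(\xa)=\mu(Y)$ for every asymptotic density. \end{prop}

\begin{proof} Since $d^+(X)\le\mu(\xa)\le\mu(Y)$, we only need a lower bound for $d^+(X)$. Let $\calb_0\subseteq\calb$ be finite, and let $U$ and $U_0$ be the unions of the ideals $\gotb\da$ over $\calb$ and over $\calb_0$. Put $\xi:=\mu(U-U_0)$. Let $\calt$ be the set of ideals divisible by a member of $\calb$ but by no member of $\calb_0$. By \eqref{e:an} and \eqref{e:std},
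$$\limsup_{s\to1^+}\,(s-1)\sum_{\gota\in\calt}\|\gota\|^{-s}\ll\xi\,.$$
Now put
$$N(y):=\sum_{\gota\in\calt,\ \|\gota\|\le y}\big(1+\log(y/\|\gota\|)\big)^{|S|-1}.$$
Integrating term by term gives $\int_1^\infty N(y)y^{-s-1}dy\ll\sum_{\gota\in\calt}\|\gota\|^{-s}$ for $s>1$. Therefore $\liminf_{y\to\infty}N(y)/y\ll\xi$.

Fix $r_0\in F^*$ with $|r_0|_v>1$ for all $v\in S$. For each $y$, let $r$ be the power of $r_0$ such that $\|r\|\le y<\|rr_0\|$. An ideal $\gota$ has no generator in $rB_0$ if $\|\gota\|>\|r\|$. Otherwise it has $O\big((1+\log(\|r\|/\|\gota\|))^{|S|-1}\big)$ of them, by the $S$-unit theorem, because their logarithmic images lie in a simplex of side $\log(\|r\|/\|\gota\|)$. Hence $\Av_r(U-U_0)\ll(1+N(y))/y$, and \eqref{e:box} gives $d^-(U-U_0)\ll\xi$. Finally, \eqref{e:diff} yields
$$d^+(X)=1-\mu(U_0)-d^-(U-U_0)\ge\mu(Y)-O(\xi)\,,$$
and $\xi$ can be made arbitrarily small. \end{proof}

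\subsection{Optimality} Here $D=\Z$, $n=1$ and $d$ is the natural density. We use the following theorem of Erd\H os \cite{e36}: for every $\xi>0$ there is $\beta\in(0,1)$ such that, for all large $y$, the integers having a divisor in $[y^{1-\beta},y]$ have density at most $\xi$. The construction below follows the pattern of Besicovitch's example \cite{bsc}.

\begin{prop} \label{p:opt} Assume that $\kappa\ge1$ satisfies $\sum_{a\le y}\kappa(a)=(1+o(1))y$. Then there is a sieve, consisting of ideals $a\za$, such that $\mu(U)\le1/2$ and $d^+(U_\kappa)=1$. The set $X:=\Z-U$ satisfies $\mu(\xa)\ge1/2$ and $d^-(X^\kappa)=0$. \end{prop}

\begin{proof} Fix $\xi>0$ and take $\beta$ as above. For $0<\alpha<\beta/2$, let $I$ be the set of primes in $(y^\alpha,y^{\beta/2}]$. By the upper bound sieve \cite[Theorem 2.2]{hr}, the number of positive $x\le y$ with no prime factor in $I$ is $O(y\alpha/\beta)$ for large $y$. Choose $\alpha$ so that this number is at most $\xi y$.

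If $y^{1-\beta/2}<x\le y$ and $x=pa$ with $p\in I$, then $a\in[y^{1-\beta},y]$ and $a^{1+\alpha}\le ay^\alpha\le x$. By hypothesis, the $a$ with $\kappa(a)>1+\alpha$ have density $0$. They account for at most $\sum_{p\in I}o(y/p)=o(y)$ values of $x$, as $\sum_{p\in I}1/p$ is bounded. So, for large $y$, all but $2\xi y$ of the positive $x\le y$ have a divisor $a\in[y^{1-\beta},y]$ with $a^{\kappa(a)}\le x$.

Apply this with $\xi=2^{-k-1}$ for each $k\ge1$, obtaining $\beta_k$ and large integers $y_k\to\infty$. Let $\calc$ consist of the ideals $a\za$ with $a\in[y_k^{1-\beta_k},y_k]$ for some $k$. Then $\mu(U)\le1/2$ and $d^+(U_\kappa)=1$. Finally, $\mu(\xa)=1-\mu(U)$ by Proposition \ref{p:de}, and $X^\kappa$ is disjoint from $U_\kappa$. \end{proof}

Thus the mean value $1+O(\eps)$ in Theorems \ref{t:open} and \ref{t:mt} cannot be replaced by $1$. The sieve just constructed has finite dimension, so the conditions $\kappa>1$ in Theorem \ref{t:fd} and $\vartheta<1$ in Corollary \ref{c:pol} are optimal as well.

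\subsection{Some questions} \label{ss:q} Our results give the optimal exponent on average over the moduli, and for all moduli if the sieve has finite dimension or the number of prime factors is bounded. They do not settle the following. \begin{itemize}
\item[({\bf Q1})] Is there a constant $\kappa$ such that $d(U_\kappa)=\mu(U)$ for every sieve?
\item[({\bf Q2})] If so, can one take any $\kappa>1$? \end{itemize}
By Theorem \ref{t:open}, a counterexample to either statement must use moduli with $\gamma(\gota)$ unbounded. For such moduli our loss comes from the harmonic sum $Z$ in the proof of Theorem \ref{t:ub}: the lengths $b_i$ have to be summable, whereas the first bound in \eqref{e:ej} calls for $b_i$ of the order of $1/i$.

\begin{thebibliography}{99}

\bibitem{ar} F.~Ara\'ujo, {\em Sarnak's program for Erd\H os sieves. Part I: Topological dynamics and light tails}, arXiv:2602.24031.

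\bibitem{baz} L.~M.~J.~Bazzi, {\em Polylogarithmic independence can fool DNF formulas}, SIAM J. Comput. {\bf 38} (2009), 2220--2272.

\bibitem{bsc} A.~S.~Besicovitch, {\em On the density of certain sequences of integers}, Math. Ann. {\bf 110} (1935), 336--341.

\bibitem{de} H.~Davenport and P.~Erd\H os, {\em On sequences of positive integers}, Acta Arith. {\bf 2} (1936), 147--151.

\bibitem{dl} L.~Demangos and I.~Longhi, {\em Densities on Dedekind domains, completions and Haar measure}, arXiv:2009.04229.

\bibitem{dk} I.~Diakonikolas and D.~M.~Kane, {\em Near-optimal independence for fooling Gaussian PTFs}, arXiv:2612.47788.

\bibitem{ekd} T.~Ekedahl, {\em An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. {\bf 40} (1991), 53--59.

\bibitem{e36} P.~Erd\H os, {\em A generalization of a theorem of Besicovitch}, J. London Math. Soc. {\bf 11} (1936), 92--98.

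\bibitem{e48} P.~Erd\H os, {\em On the density of some sequences of integers}, Bull. Amer. Math. Soc. {\bf 54} (1948), 685--692.

\bibitem{gmr} P.~Gopalan, R.~Meka and O.~Reingold, {\em DNF sparsification and a faster deterministic counting algorithm}, Comput. Complexity {\bf 22} (2013), 275--310.

\bibitem{hr} H.~Halberstam and H.-E.~Richert, {\em Sieve methods}, Academic Press, 1974.

\bibitem{hor} L.~H\"ormander, {\em The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{ps} B.~Poonen and M.~Stoll, {\em A local-global principle for densities}, in: Topics in number theory, Kluwer, 1999, 241--244.

\bibitem{raz} A.~Razborov, {\em A simple proof of Bazzi's theorem}, ACM Trans. Comput. Theory {\bf 1} (2009), Article 3.

\bibitem{sh} K.~Sheshadri, {\em Derandomized sunflowers with sharp independence and a square-root exponent for monotone circuits}, arXiv:2608.07611.

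\end{thebibliography}

\end{document}
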